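\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HG}{H_{\mathrm{G}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\Quad}{\mathrm{Quad}}
\newcommand{\Sgn}{\mathrm{Sgn}}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}
\title[Classification of braided and symmetric monoidal groupoids]{Cohomology classification of arbitrary braided and symmetric monoidal groupoids}
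\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classification of symmetric monoidal abelian groupoids by Calvo-Cervera and Cegarra is extended to all braided and all symmetric monoidal groupoids, by means of abstract kernels. A kernel is realizable exactly when a class in the fourth Grillet cohomology group vanishes, its realizations are parametrized by the third group, and every class is the obstruction of a kernel. Abelian kernels are identified with quadratic maps. Unlike what happens for groups, these need not be realizable, even on a finite or a normal affine monoid.
\end{abstract}

\section{Introduction and summary}

Sinh's classification of Picard categories \cite{sinh} and Joyal and Street's classification of braided categorical groups \cite{js} have two steps. First, such a category is determined by its group $G$ of components, the automorphism group $A$ of its unit, and a class in the Eilenberg-Mac Lane group $H^5(G,3;A)$, respectively $H^4(G,2;A)$. Second, the class is computed. It amounts to the self-braiding $x\mapsto\boldsymbol{c}_{x,x}$, which can be any homomorphism $G/2G\to A$, respectively any quadratic map.

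Calvo-Cervera and Cegarra carried the first step over to groupoids whose objects need not be invertible. In \cite[Theorem 6.2]{cc} they classify the symmetric monoidal groupoids \emph{whose automorphism groups are all abelian}. The invariants are a commutative monoid $M$, an $\HH M$-module $\A$, and a class in their third level group $H^5(M,3;\A)$. The braided case is in \cite{cc1}, the case $\boldsymbol{c}_{x,x}=id$ is in \cite{cch2}, and fibred versions were later given by Carrasco and Cegarra \cite{cace}. All these results assume the groupoids abelian. For monoidal groupoids with no braiding there is a Schreier theory \cite{cch1}, which likewise leads to a cohomology group in the abelian case.

In this paper we remove the abelian hypothesis, and we also settle the second step. The model is Eilenberg and Mac Lane's theory of group extensions with non-abelian kernel \cite{em}. Section \ref{s2} recalls the description of a braided or symmetric monoidal groupoid by tensor products of all lengths. In Section \ref{s3} we define its \emph{centre}, an $\HH M$-module $\ZZ$ consisting of the automorphisms that remain central after tensoring with any object. An \emph{abstract kernel} is a structure of the same kind whose associativity isomorphisms are coherent, and are retained, only modulo $\ZZ$. Write $\HG^n$ for Grillet's cohomology \cite{grillet}. In both the braided and the symmetric case, Theorems \ref{main} and \ref{real} give the following.
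\begin{itemize}
\item A kernel comes from a monoidal groupoid if and only if an obstruction in $\HG^4(M,\ZZ)$ vanishes.
\item The monoidal groupoids with that kernel are then classified by $\HG^3(M,\ZZ)$, modulo the self-equivalences of the kernel.
\item For every $M$ and $\A$, every element of $\HG^4(M,\A)$ is the obstruction of a kernel with centre $\A$.
\end{itemize}
The first two statements come from a monadic obstruction argument, in the spirit of Johnson and Noel \cite{jn}. The third shows that the obstruction group cannot be made smaller. It is proved in Section \ref{s4} with the pictures of Guba and Sapir \cite{gs} and the cube complexes of Farley \cite{farley}. We do not reduce non-abelian kernels to simpler data. Example \ref{wild} shows that they already contain the classification of representations of an arbitrary group.

Abelian kernels, on the other hand, can be listed. We show in Section \ref{s5} that they correspond to \emph{quadratic pairs} in the braided case and to \emph{signatures} in the symmetric case. The consequences for the groups of \cite{cc} are these.
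\begin{itemize}
\item There are natural exact sequences
\begin{gather*}
0\to \HG^3(M,\A)\to H^4(M,2;\A)\to \Quad(M,\A)\overset{\Obs}\longrightarrow \HG^4(M,\A),\\
0\to \HG^3(M,\A)\to H^5(M,3;\A)\to \Sgn(M,\A)\overset{\Obs}\longrightarrow \HG^4(M,\A),
\end{gather*}
and $2\,\Obs=0$ in both.
\item The maps $\Obs$ are non-zero for a monoid of order $51$ and for a normal affine submonoid of $\N^7$.
\end{itemize}
The inclusions on the left are from \cite{cc}, and their images are essentially described in \cite{cch2}. The two examples, built in Section \ref{s6} from the Fano plane, show that the expected splitting of $H^5(M,3;\A)$ into $\HG^3(M,\A)$ and $\Sgn(M,\A)$ is false. In Section \ref{s7} we prove that the theorems of Sinh and of Joyal and Street do hold for complete intersection monoids, and we apply this to cyclic monoids.

\section{Cotriple cochains and unbiased tensor products}\label{s2}

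Commutative monoids are written multiplicatively, with unit $e$. An \emph{$\HH M$-module} $\A$ consists of abelian groups $\A(x)$, $x\in M$, and homomorphisms $y_*:\A(x)\to\A(xy)$ with $y_*z_*=(yz)_*$ and $e_*=id$. In a primed sum, each term is first moved by the product of the letters not involved in it. Thus, for $a_j\in\A(x_j)$,
$$\psum_j a_j=\sum_j\Big(\prod_{l\neq j}x_l\Big)_*a_j\in\A(x_1\cdots x_n).$$

\subsection{Grillet cohomology}
Let $(P,\eta,\mu)$ be the free commutative monoid monad on sets, and let $\varepsilon:PM\to M$ be the product. An element $w\in P^nM$ is a nested unordered list, and $|w|\in M$ denotes the product of all its letters. An $n$-cochain is a function $f$ on $P^nM$ with $f(w)\in\A(|w|)$. Its coboundary is $\delta f=\sum_{i=0}^{n+1}(-1)^id^if$, where
$$(d^0f)[w_1,\dots,w_k]=\psum_j f(w_j),\qquad d^{n+1}f=f\,P^n\varepsilon,$$
and $d^if=f\,P^{i-1}\mu P^{n-i}$ for $1\leq i\leq n$. Let $D^n(M,\A)$ be the group of \emph{normalized} cochains, those vanishing on the image of each $P^i\eta P^{n-1-i}$. This is the normalized complex of derivations on the cotriple resolution $P^{\bullet+1}M\to M$, so that, by definition,
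$$\HG^{n+1}(M,\A)=H^n\big(D^\bullet(M,\A)\big).$$
In dimensions at most $3$ these groups are also computed by Grillet's symmetric cochains \cite{grillet97}, which is the description used in \cite{cc}.

\begin{lemma}\label{van}
If $M$ is free or is a group, then $\HG^n(M,\A)=0$ for $n\geq3$.
\end{lemma}
\begin{proof}
Cotriple cohomology vanishes in positive degrees on free objects. If $M$ is a group, we may take $\A$ constant with value $A$. The unnormalized complex is then $\mathrm{Hom}(F_\bullet,A)$, where $F_n$ is the group completion of $P^{n+1}M$. Completing a free commutative monoid does not change the homotopy type of its classifying space, so $BF_\bullet\simeq BM$. Hence $F_\bullet$ is a free resolution of $M$, and $\HG^n(M,\A)=\mathrm{Ext}_\Z^{n-1}(M,A)$.
\end{proof}

\subsection{Monoidal groupoids as algebras}
Let $(T,\eta,\mu)$ be the 2-monad on small groupoids which forms the free braided, or else the free symmetric, strict monoidal groupoid. We treat the two cases together. The objects of $T\G$ are finite lists of objects of $\G$. A morphism $(\sigma;f_1,\dots,f_n)$ is a braid, or a permutation, $\sigma$ with a morphism of $\G$ on each strand. In both cases $\pi_0T\G=P\pi_0\G$. Below, juxtaposition denotes whiskering and $\circ$ denotes vertical composition.

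A \emph{pre-algebra} $(\G,m,\alpha)$ consists of a groupoid, a functor $m:T\G\to\G$ with $m\eta=id$, and a natural isomorphism $\alpha:m\,Tm\Rightarrow m\mu$ such that $\alpha\,\eta T$ and $\alpha\,T\eta$ are identities. Then $M=\pi_0\G$ is a commutative monoid under $\pi_0m$. The pre-algebra is an \emph{algebra} if the two transformations
$$L=(\alpha\,T\mu)\circ(m\,T\alpha),\qquad R=(\alpha\,\mu T)\circ(\alpha\,T^2m)$$
between functors $T^3\G\to\G$ are equal.

A \emph{pre-equivalence} $(F,\varphi):\G\to\G'$ is an equivalence of groupoids $F$ together with a natural isomorphism $\varphi:m'\,TF\Rightarrow Fm$ such that $\varphi\eta=id$. It is an \emph{equivalence of algebras} if $\G,\G'$ are algebras and the transformations
$$L_F=(F\alpha)\circ(\varphi\,Tm)\circ(m'\,T\varphi),\qquad R_F=(\varphi\mu)\circ(\alpha'\,T^2F)$$
are equal.

By the coherence theorems \cite{maclane,js}, a braided or symmetric monoidal groupoid is an algebra, with $m$ the iterated tensor product. Every algebra is equivalent to one with $\alpha=id$ \cite{power}, that is, to a strict braided or symmetric monoidal groupoid. Equivalences of algebras between the latter are the braided or symmetric monoidal equivalences. So we have to classify algebras.

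\section{Abstract kernels and the classification theorem}\label{s3}

For an object $X$ of a pre-algebra $\G$, put
$$\ZZ(X)=\{a\in\Aut(X)\mid m(a,1_Y)\text{ is central in }\Aut(m(X,Y))\text{ for all }Y\}.$$

\begin{lemma}\label{centre}
The group $\ZZ(X)$ is central in $\Aut(X)$, and depends canonically only on the class $x\in M$ of $X$. With $y_*a=m(a,1_Y)$, these groups form an $\HH M$-module, and $m(a_1,\dots,a_n)=\sum' a_j$ for $a_j\in\ZZ(X_j)$.
\end{lemma}
\begin{proof}
Let $I$ be the value of $m$ on the empty list. Then $\alpha$ gives an isomorphism $m(X,I)\cong X$, natural in $X$. So the elements of $\ZZ(X)$ are central, and all isomorphisms $X\cong X'$ induce the same isomorphism $\ZZ(X)\cong\ZZ(X')$. Also $e_*=id$.

By the naturality of $\alpha$, both $m(m(a,1_Y),1_{Y'})$ and $m(a,1_{m(Y,Y')})$ are conjugate to $m(a,1_Y,1_{Y'})$. Hence $y_*a\in\ZZ(xy)$ and $y'_*y_*=(yy')_*$.

For the last formula we may suppose that only one $a_j$ is non-trivial. Conjugate it to the first place by a braid, and group the other entries together by $\alpha$.
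\end{proof}

We call $\ZZ$ the \emph{centre} of $\G$. For a morphism $f:X\to X'$ and $a\in\ZZ(x)$, we write $f+a$ for $f\circ a=a\circ f$, and we say that $f+a$ is \emph{congruent} to $f$. By Lemma \ref{centre}, $m$ respects congruence, so there is a quotient pre-algebra $\G/\ZZ$. If two natural transformations between functors $\X\to\G$ are congruent at every object, their difference is constant on each component of $\X$.

An \emph{abstract kernel}, or simply a \emph{kernel}, is a pre-algebra in which $L$ and $R$ are congruent. Its \emph{defect} is the function $\omega=L-R$ on $\pi_0T^3\G=P^3M$.

A pre-equivalence $(F,\varphi)$ induces isomorphisms $i:M\cong M'$ and $\psi:\ZZ\cong i^*\ZZ'$. It is an \emph{equivalence of kernels} if $L_F$ and $R_F$ are congruent, and then its \emph{defect} is the function $\theta=L_F-R_F$ on $P^2M$. The condition says that $(F,\varphi)$ induces an equivalence of algebras $\G/\ZZ\to\G'/\ZZ'$. It is therefore stable under composition and under passing to an adjoint inverse. Every algebra is a kernel, and the \emph{kernel of} a monoidal groupoid is its class under equivalence of kernels.

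\begin{lemma}\label{defect}
Let $(F,\varphi):\G\to\G'$ be an equivalence of kernels.

$(i)$ The defect $\omega$ is a cocycle in $D^3(M,\ZZ)$. If $f\in D^2(M,\ZZ)$, then $(\G,m,\alpha+f)$ is a kernel with defect $\omega+\delta f$.

$(ii)$ The defect $\theta$ lies in $D^2(M,i^*\ZZ')$. Adding normalized cochains $f$, $f'$, $h$ to $\alpha$, $\alpha'$, $\varphi$ changes it to $\theta+\psi_*f-i^*f'+\delta h$.

$(iii)$ $\delta\theta=\psi_*\omega-i^*\omega'$.
\end{lemma}
\begin{proof}
$(i)$ After whiskering with any of $\eta T^2$, $T\eta T$, $T^2\eta$, both $L$ and $R$ become $\alpha$. So $\omega$ is normalized. Adding $f$ to $\alpha$ adds $d^0f+d^2f$ to $L$, by Lemma \ref{centre}, and adds $d^1f+d^3f$ to $R$.

To see that $\delta\omega=0$, number the three gaps of $TTTT$ from the outside in. For $J\subseteq\{1,2,3\}$, let $E_J:T^4\G\to\G$ close the gaps in $J$ by $\mu$ and then evaluate by $m$ from the inside out. Whiskerings of $\alpha$ give isomorphisms $E_J\Rightarrow E_{J\cup\{j\}}$. Let $Q_{ijk}:E_\emptyset\Rightarrow E_{\{1,2,3\}}$ be the composite which closes the gaps in the order $i,j,k$. In the same notation for $TTT$, we have $L=Q_{21}$ and $R=Q_{12}$. Therefore
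\begin{align*}
Q_{213}-Q_{123}&=d^4\omega,& Q_{231}-Q_{213}&=d^2\omega,& Q_{321}-Q_{231}&=d^0\omega,\\
Q_{132}-Q_{123}&=d^1\omega,& Q_{312}-Q_{132}&=0,& Q_{321}-Q_{312}&=d^3\omega,
\end{align*}
where the zero comes from the naturality of $\alpha$. Both rows add up to $Q_{321}-Q_{123}$, whence $\delta\omega=0$.

$(ii)$ After whiskering with $\eta T$ or $T\eta$, both $L_F$ and $R_F$ become $\varphi$. The stated changes add $\psi_*f+d^2h+d^0h$ to $L_F$, and $d^1h+i^*f'$ to $R_F$.

$(iii)$ By $(i)$ and $(ii)$, replacing $\alpha$ with $\alpha-\psi_*^{-1}\theta$ reduces us to the case $\theta=0$. Put $\varphi_2=(\varphi\,Tm)\circ(m'\,T\varphi)$ and $\varphi_3=(\varphi\,Tm\,T^2m)\circ(m'\,T\varphi_2)$. We have $F\alpha\circ\varphi_2=\varphi\mu\circ\alpha'T^2F$. Using this equation twice, together with naturality, gives
$$FL\circ\varphi_3=(\varphi\,\mu\,T\mu)\circ(L'\,T^3F),$$
and the same with $R,R'$ in place of $L,L'$. Hence $\psi_*\omega=i^*\omega'$.
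\end{proof}

The \emph{obstruction} of a kernel is the class $\Obs(\G)=[\omega]\in\HG^4(M,\ZZ)$. If $\G$ is an algebra and $f\in D^2(M,\ZZ)$ is a cocycle, then $\G_f=(\G,m,\alpha+f)$ is again an algebra, with the same kernel.

\begin{theorem}[Classification of Braided and Symmetric Monoidal Groupoids]\label{main}
$(i)$ Equivalences of kernels preserve obstructions. A kernel $\G$ is equivalent to the kernel of a braided (symmetric) monoidal groupoid if and only if $\Obs(\G)=0$.

$(ii)$ Let $\G$ be any braided (symmetric) monoidal groupoid, with monoid $M$ and centre $\ZZ$. Every braided (symmetric) monoidal groupoid with the same kernel is equivalent to $\G_f$ for some cocycle $f\in D^2(M,\ZZ)$.

$(iii)$ There is a braided (symmetric) monoidal equivalence $\G_f\simeq\G_{f'}$ if and only if the kernel $\G$ has a self-equivalence whose associated $i$, $\psi$ and $\theta$ satisfy
$$\psi_*[f]+[\theta]=i^*[f']\in\HG^3(M,i^*\ZZ).$$
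There is such an equivalence congruent to the identity if and only if $[f]=[f']$.
\end{theorem}
\begin{proof}
$(i)$ The invariance is Lemma \ref{defect}$(iii)$, and an algebra has defect zero. Conversely, if $\omega=-\delta f$, then $(\G,m,\alpha+f)$ is an algebra, and the identity is an equivalence of kernels from $\G$ to it.

$(ii)$ Let $(F,\varphi):\G\to\G'$ be an equivalence of kernels, with $\G'$ an algebra. By Lemma \ref{defect}$(iii)$, $f=-\psi_*^{-1}\theta$ is a cocycle. By Lemma \ref{defect}$(ii)$, $(F,\varphi):\G_f\to\G'$ has defect zero.

$(iii)$ An equivalence of algebras $\G_f\to\G_{f'}$ is the same as a self-equivalence $(F,\varphi)$ of the kernel with $\theta+\psi_*f-i^*f'=0$. If this cocycle is only a coboundary $-\delta h$, then $(F,\varphi+h)$ is an equivalence of algebras. For the last assertion take $F=id$ and $\varphi=id+h$.
\end{proof}

The class of $\alpha$ modulo the centre cannot be left out of the kernel, even when the centre is zero.

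\begin{example}\label{wild}
Let $K$ be a connected simplicial complex and $G$ a group with trivial centre. Let $M$ consist of a zero and of elements $t_\sigma,y_\sigma$, where $\sigma$ is a simplex of $K$ or is empty. The non-zero products are $t_\sigma t_\tau=t_{\sigma\cup\tau}$, when $\sigma,\tau$ are disjoint and $t_{\sigma\cup\tau}$ is defined, and $t_\tau y_\sigma=y_{\sigma\setminus\tau}$, when $\tau\subseteq\sigma$. Put $z=y_\emptyset$. Let $\G$ have object set $M$, with $\Aut(z)=G$ and no other non-identity arrows.

A list with product $z$ contains exactly one letter $y_\sigma$. Let $m$ send a morphism between such lists to its label at $z$ if $\sigma=\emptyset$, and to $1$ otherwise. In a list of lists $W$ with product $z$, the inner list containing $y_\sigma$ has product $y_\tau$ for some $\tau\subseteq\sigma$. Given elements $h(\tau,\sigma)\in G$ with $h(\sigma,\sigma)=1$, put $\alpha_W=h(\tau,\sigma)$ if $\tau\neq\emptyset$, and $\alpha_W=1$ otherwise.

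The equation $L=R$ now reads $h(\rho,\sigma)=h(\tau,\sigma)h(\rho,\tau)$. Thus each functor $h$ from the poset of simplices of $K$ to $G$ defines an algebra. For $F$ the identity on objects, $L_F=R_F$ gives $F(h(\tau,\sigma))\varphi_\tau=\varphi_\sigma h'(\tau,\sigma)$, where $\varphi_\sigma$ is the value of $\varphi$ on the list formed by $y_\sigma$ and the $t_v$, $v\in\sigma$. Conversely, any such elements $\varphi_\sigma$ define an equivalence. So, up to equivalences inducing the identity of $M$, these algebras correspond to $\mathrm{Hom}(\pi_1K,G)/\Aut(G)$. They all have the same $\G$ and $m$, and $\ZZ=0$.
\end{example}

\section{Realization of obstructions}\label{s4}

\begin{theorem}\label{real}
Let $M$ be a commutative monoid, $\A$ an $\HH M$-module, and $k\in\HG^4(M,\A)$. There are a symmetric kernel and a braided kernel with monoid $M$, centre $\A$ and obstruction $k$.
\end{theorem}
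\begin{proof}
Sending braids to their permutations turns a symmetric kernel into a braided one with the same centre and defect. So we may take $T$ to be the symmetric monad. We construct a centreless strict algebra $\K$ on which $k$ becomes trivial, and then extend it centrally.

\vspace{0.2cm}\noindent{\em Part 1. The groupoid $\K$.} Let $U$ be the group of units of $M$, and let $X=M\setminus U$. Let $\mathcal R$ be the set of pairs $r=(u_r,a_r)$, with $u_r\in U$ and $a_r$ a non-empty word in $X$. Let $b_r$ be the word whose only letter is $u_r|a_r|\in X$. A \emph{box} of type $r^+$ has ordered inputs spelling $a_r$ and outputs spelling $b_r$. A box of type $r^-$ has these interchanged.

As in \cite[\S16]{gs}, a \emph{picture} from a word $w$ to a word $w'$ is a finite family of boxes joined by wires, with no directed cycle, taken up to isomorphism. The wires form a letter-preserving bijection from the positions of $w$ and the outputs of the boxes to the inputs of the boxes and the positions of $w'$. A \emph{dipole} is a pair of boxes of types $r^\pm,r^\mp$ such that the $j$th output of the first is wired to the $j$th input of the second, for every $j$. It is cancelled by deleting both boxes and joining the loose wires in order. Since $a_r$ and $b_r$ are non-empty, two dipoles sharing a box form a chain of three boxes, and cancelling either gives the same picture. Disjoint dipoles can be cancelled in either order. Hence every picture has a unique \emph{reduced} form, with no dipoles.

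Let $\deg f\in U$ be the product of the elements $u_r^{\mp1}$ over the boxes $r^\pm$ of $f$. The objects of $\K$ are the pairs $(u,w)$, with $u\in U$ and $w$ a word in $X$. A morphism $(u,w)\to(u',w')$ is a reduced picture $f$ from $w$ to $w'$ with $u'=u\deg f$. We compose by stacking and reducing. Multiplication in $U$, juxtaposition of pictures and permutation of wires make $\K$ a strict algebra. Call its structure functor $m_0$.

The element $u|w|$ is constant on components. If $w$ is non-empty, a single box joins $(u,w)$ to the object $(e,b)$, where $b$ has the one letter $u|w|$. Hence $\pi_0\K=M$. The objects $(u,\emptyset)$ form a discrete subalgebra $U$.

The centre of $\K$ is zero. Indeed, if $f$ belongs to it, then $f\otimes1$ is central and is conjugate by the symmetry to $1\otimes f$. So these two reduced pictures are equal. Following the wires which start in the second copy of $w$, we see that $f$ is the identity.

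\vspace{0.2cm}\noindent{\em Part 2. A resolution of $\K$.} Put $S_n=X\sqcup(\mathcal R\times\{1,\dots,n\})$ and $\Y_n=U\times T(S_n)$. Identify $\{1,\dots,n\}$ with the non-constant $n$-simplices of $\Delta[1]$. For each $r$, let the two constant simplices stand for the objects $(u_r,a_r)$ and $(e,b_r)$. The simplicial operators of $\Delta[1]$ then make $\Y_\bullet$ a simplicial strict algebra.

There is a simplicial map of strict algebras $\Y_n\to\K^{[n]}$, where $\K^{[n]}$ is the groupoid of chains of $n$ arrows. It sends $(r,j)$ to the chain whose $j$th arrow is the box $r^+$ and whose other arrows are identities. All simplicial operators of $\K^{[\bullet]}$ are equivalences, so its realization is equivalent to $B\K$. We claim that $|B\Y_\bullet|\to B\K$ is a weak equivalence.

The homotopy fibre over $(u,w)$ may be computed degreewise. In degree $n$ it is the groupoid of pairs formed by an object $y$ of $\Y_n$ and a morphism from $(u,w)$ to the first object of the chain of $y$. The automorphisms of $y$ act freely on these morphisms, and the $U$-coordinate of $y$ is determined by the other data. So this groupoid is equivalent to a set. An element of the set is a reduced picture $v$ starting at $w$, taken up to reordering of its final wires, together with finitely many positive boxes placed on disjoint families of final wires, each box marked with some $j\in\{1,\dots,n\}$.

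The resulting simplicial set is the standard triangulation of a cube complex $E$. Its vertices are the pictures $v$. A family of $d$ boxes as above spans a $d$-cube, whose vertices are obtained by attaching any subfamily and reducing. This is Farley's complex \cite{farley}, and we recall why it is contractible.

Let the height of a vertex be its number of boxes, and call a box \emph{last} if all its outputs are final wires. Attaching a box either raises the height by one or cancels a last box. Which of these happens is not affected by attaching boxes to other wires. Hence each cube has a unique highest vertex $v$, and is spanned by the removal of a set of last boxes of $v$. The cubes with highest vertex $v$ are therefore the faces through $v$ of a single cube, which has positive dimension if $v$ has positive height. Collapse each such cube onto the union of its faces missing $v$. This deforms the subcomplex of height at most $h$ onto that of height at most $h-1$. There is only one vertex of height zero, so $E$ is contractible and the claim follows.

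\vspace{0.2cm}\noindent{\em Part 3. The class $k$ vanishes on $\K$.} Let $\Y$ be a strict algebra with a homomorphism $\pi_0\Y\to M$. Let $C^{p,q}(\Y)$ be the group of $p$-cochains on the nerve of $T^q\Y$, with coefficients $\A(x)$ on the components over $x$, normalized in both directions. Let $d$ be the coboundary of the nerve. Define $\delta$ in the $q$-direction as in Section \ref{s2}, with the structure functor of $\Y$ in place of $\varepsilon$, and with $d^0$ the primed sum over the strands of a simplex. Write $\mathcal H^*(\Y)$ for the cohomology of the total complex, whose differential is $\delta+(-1)^qd$.

Since $T^{\bullet+1}\Y\to\Y$ is the monadic resolution of the $E_\infty$-space $B\Y$ by free ones, the total complex computes the space of $E_\infty$-maps over $M$ from $B\Y$ to the simplicial commutative monoid $\bigsqcup_xK(\A(x),n)$. It thus takes homotopy colimits of $E_\infty$-spaces to homotopy limits. Moreover, finite coproducts of $E_\infty$-spaces are products, and their geometric realizations are those of the underlying spaces. For these standard facts see \cite[\S\S3.2.3, 3.2.4, 4.7.3]{lurie}.

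In particular, $B\Y_n$ is the coproduct of $U$ and the free $E_\infty$-space on $S_n$. So the relative cohomology $\mathcal H^*(\Y_n,U)$ is $\prod_{s\in S_n}\A(|s|)$, concentrated in degree zero, where $|s|$ is the image of $s$ in $M$. For $n\geq2$ every element of $S_n$ is degenerate. Part 2 now gives $\mathcal H^j(\K,U)=0$ for $j\geq2$. Hence the restriction $\mathcal H^3(\K)\to\mathcal H^3(U)$ is injective.

Represent $k$ by a cocycle $\omega\in D^3(M,\A)$, and regard $\omega$ as a locally constant element of $C^{0,3}(\K)$. It is a total cocycle, and its class restricts to zero on $U$ by Lemma \ref{van}. So it is a total coboundary. That is, there are $\chi\in C^{2,0}(\K)$, $\lambda\in C^{1,1}(\K)$ and $a\in C^{0,2}(\K)$ with
\begin{equation}\label{triv}
d\chi=0,\qquad d\lambda=\delta\chi,\qquad da=-\delta\lambda,\qquad \delta a=\omega.
\end{equation}

\vspace{0.2cm}\noindent{\em Part 4. The kernel.} Let $\G$ have the same objects as $\K$. Its morphisms are the pairs $(c,f)$, with $f$ a morphism of $\K$ in the component $x$ and $c\in\A(x)$. Composition is $(c',f')(c,f)=(c+c'+\chi(f',f),f'f)$, which is associative because $d\chi=0$. Let $m$ agree with $m_0$ on objects. For a morphism $f=(\sigma;f_1,\dots,f_n)$ of $T\K$ and an object $W$ of $T^2\K$, put
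$$m\big(\sigma;(c_1,f_1),\dots,(c_n,f_n)\big)=\Big(\lambda(f)+\psum_j c_j,\ m_0f\Big),\qquad\alpha_W=(a(W),1).$$
The second equation in \eqref{triv} says that $m$ is a functor, and the third that $\alpha$ is natural. The unit conditions hold because $\lambda$ and $a$ are normalized. The morphisms $(c,1)$ belong to the centre of $\G$. Conversely, $\G\to\K$ is full and bijective on objects, so it carries the centre of $\G$ into that of $\K$, which is zero. Hence $\ZZ=\A$. Finally,
$$L-R=(d^0a+d^2a)-(d^1a+d^3a)=\delta a=\omega.$$
So $\G$ is a kernel with obstruction $k$.
\end{proof}

\section{Abelian kernels and the groups $H^4(M,2;\A)$ and $H^5(M,3;\A)$}\label{s5}

A \emph{quadratic pair} $(q,b)$ on $M$ with values in $\A$ consists of elements $q(x)\in\A(x^2)$ and $b(x,y)\in\A(xy)$ such that
\begin{gather}
b(x,y)=b(y,x),\qquad b(x,x)=2q(x),\label{q1}\\
\begin{aligned}
b(x,yz)&=y_*b(x,z)+z_*b(x,y),\\
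q(xy)&=(y^2)_*q(x)+(x^2)_*q(y)+(xy)_*b(x,y).
\end{aligned}\label{q2}
\end{gather}
These conditions imply $b(x,e)=0$ and $q(e)=0$. A \emph{signature} is a quadratic pair with $b=0$. The two kinds of object form abelian groups $\Quad(M,\A)$ and $\Sgn(M,\A)$. When $M$ is a group $G$ and $\A$ is constant with value $A$, they are the groups of quadratic maps $G\to A$ and of homomorphisms $G/2G\to A$.

Suppose that all automorphism groups of a pre-algebra $\G$ are abelian. Then its centre $\A$ consists of all automorphisms. Hence $\G$ is a kernel, and every pre-equivalence out of it is an equivalence of kernels. Let $\sigma$ be the positive crossing of two strands. The \emph{trace} $(q,b)$ of $\G$ is defined by
$$q(x)=m\big(\sigma:(X,X)\to(X,X)\big),\qquad b(x,y)=m\big(\sigma^2:(X,Y)\to(X,Y)\big).$$

\begin{proposition}\label{abk}
The traces of the abelian braided (symmetric) kernels are exactly the quadratic pairs (signatures). An isomorphism between the monoids and modules of two abelian kernels is induced by an equivalence of kernels if and only if it preserves traces.
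\end{proposition}
\begin{proof}
We use two observations. First, two functors into an abelian groupoid are isomorphic if and only if they agree on components and on automorphism groups. The isomorphism can be taken to be the identity on the components where the functors coincide.

Second, for any groupoid $\X$, the automorphism groups of $T\X$ are generated by conjugates of \emph{elementary} automorphisms. These are the automorphisms of one entry, the full twists of two adjacent entries, and the half twists of two adjacent equal entries. Indeed, we may suppose that isomorphic entries of a list are equal. The pure braid group is generated by conjugates of full twists, and any transposition of equal entries underlies a conjugate of a half twist.

In an abelian kernel, move the entries involved in an elementary automorphism to the front, and group the others by $\alpha$. We find that $m$ takes the value $z_*a$, $z_*b(x,y)$ or $z_*q(x)$ on it, respectively, where $z$ is the product of the remaining entries. So $M$, $\A$ and the trace determine $m$ up to isomorphism. This proves the second assertion. Also \eqref{q1} holds, and $b=0$ in the symmetric case.

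Now let $q,b$ be any functions satisfying \eqref{q1}, with $b=0$ in the symmetric case. Choose a total order on $M$. Put $c(x,x)=q(x)$, $c(x,y)=b(x,y)$ for $x<y$, and $c(x,y)=0$ for $x>y$. Then $c(x,y)+c(y,x)=b(x,y)$ for all $x,y$. On the groupoid with object set $M$ and only the arrows $\Aut(x)=\A(x)$, define
$$m_c(\sigma;a_1,\dots,a_n)=\psum_j a_j+\psum\pm c(x,y).$$
The second sum runs over the signed crossings of the braid $\sigma$, with $x$ the label of the upper strand and $y$ that of the lower one. It is invariant under the braid relations, and when $b=0$ it depends only on the permutation. So $m_c$ is a functor, and its trace is $(q,b)$.

An isomorphism $\alpha$ exists if and only if $m_c\,Tm_c$ and $m_c\mu$ agree on the elementary automorphisms of lists of lists. They always agree on automorphisms of one entry. For the twists of entries $w=(x_1,\dots,x_n)$ and $w'=(y_1,\dots,y_l)$, the conditions are
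$$b(|w|,|w'|)=\psum_{i,j}b(x_i,y_j),\qquad q(|w|)=\psum_i q(x_i)+\psum_{i<j}b(x_i,x_j).$$
By induction on the lengths, these are equivalent to \eqref{q2}. Thus every quadratic pair (signature) is a trace. Conversely, the functor $m$ of any abelian kernel is isomorphic to some $m_c$, so its trace satisfies \eqref{q2}.
\end{proof}

Each quadratic pair therefore has a well-defined obstruction $\Obs(q,b)\in\HG^4(M,\A)$.

We recall what we need from \cite{cc}. A cocycle for $H^4(M,2;\A)$ is a pair $(g,\beta)$ of normalized functions, $g(x,y,z)\in\A(xyz)$ and $\beta(x,y)\in\A(xy)$, which are the associativity constraint and the braiding of a braided monoidal structure on the groupoid used above. The result is denoted by $\A\rtimes_{g,\beta}M$. The cocycles for $H^5(M,3;\A)$ are those for which it is symmetric. Up to sign, the coboundary of a normalized function $f(x,y)$ has second component $f(x,y)-f(y,x)$. Every braided or symmetric monoidal abelian groupoid is equivalent to such a crossed product \cite[Theorem 4.5]{cc1}, \cite[Theorem 6.2]{cc}. The cocycles $(g,0)$ are exactly Grillet's symmetric 3-cocycles, and $[g]\mapsto[g,0]$ embeds $\HG^3(M,\A)$ in both groups \cite[5.9--5.11]{cc}. The trace of $\A\rtimes_{g,\beta}M$ is
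$$q(x)=\beta(x,x),\qquad b(x,y)=\beta(x,y)+\beta(y,x),$$
and it depends only on the class $[g,\beta]$.

\begin{theorem}\label{seq}
For any $\HH M$-module $\A$, there are natural exact sequences of abelian groups
\begin{gather*}
0\to \HG^3(M,\A)\to H^4(M,2;\A)\overset{\mathrm{tr}}\longrightarrow \Quad(M,\A)\overset{\Obs}\longrightarrow \HG^4(M,\A),\\
0\to \HG^3(M,\A)\to H^5(M,3;\A)\overset{\mathrm{tr}}\longrightarrow \Sgn(M,\A)\overset{\Obs}\longrightarrow \HG^4(M,\A).
\end{gather*}
In both, $2\,\Obs=0$. If $2$ is invertible on every $\A(x)$, then
$$H^4(M,2;\A)\cong\HG^3(M,\A)\oplus\Quad(M,\A),\qquad H^5(M,3;\A)\cong\HG^3(M,\A).$$
\end{theorem}
\begin{proof}
For the functor $m_c$, an isomorphism $\alpha$ is an $\A$-valued function on lists of lists. Its naturality condition is linear in the pair $(c,\alpha)$, and its defect is linear in $\alpha$. Since $c$ is linear in $(q,b)$, the map $\Obs$ is a homomorphism. It is natural because $c$ and $\alpha$ can be pulled back and pushed forward, and the above description of $m_c$ uses only that $c(x,x)=q(x)$ and $c(x,y)+c(y,x)=b(x,y)$.

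By Theorem \ref{main}$(i)$ and Proposition \ref{abk}, $\Obs(q,b)=0$ if and only if $(q,b)$ is the trace of a monoidal abelian groupoid, hence of a crossed product. This is exactness at the third term.

The classes $[g,0]$ have trace zero. Conversely, suppose that $(g,\beta)$ has trace zero. Put $f(x,y)=\beta(x,y)$ for $x<y$, and $f(x,y)=0$ otherwise. Then $\beta(x,y)=f(x,y)-f(y,x)$, so $(g,\beta)$ is cohomologous to a cocycle $(g',0)$. This is exactness at the second term.

For any quadratic pair $(q,b)$, the equations \eqref{q1} and \eqref{q2} show that $(0,b)$ is a second level cocycle with trace $2(q,b)$. Signatures are killed by $2$. Hence $2\,\Obs=0$. If $2$ is invertible, then $(q,b)\mapsto[0,b/2]$ is a section of the first trace, and $\Sgn(M,\A)=0$.
\end{proof}

\section{Signatures which are not realizable}\label{s6}

Let $V=\mathbb F_2^3$. Its seven non-zero vectors are the \emph{points}, and a \emph{line} is a set $\ell=\{p,p',p''\}$ of three points with sum zero. We write $\bar\ell=\ell\cup\{0\}$. In the two examples below, each $\A(x)$ is a subspace of $V$, the maps $y_*$ are inclusions, and $s:M\to V$ is a homomorphism with $s(x)\in\A(x)$. So $s$ is a signature.

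\vspace{0.2cm}
(a) $M$ consists of the pairs $(H,v)$, with $H\subseteq V$ a subspace and $v\in H$, under componentwise addition. It has $1+7\cdot2+7\cdot4+8=51$ elements. Put $\A(H,v)=H$ and $s(H,v)=v$.

\vspace{0.2cm}
(b) Index the coordinates of $\N^7$ by the non-zero linear forms on $V$, and let $\hat v\in\{0,1\}^7$ be the list of their values at $v$. Let $M$ consist of the $n\in\N^7$ which are congruent modulo $2$ to some $\hat v$, and put $s(n)=v$. Let $\A(n)$ be the space of those $v'$ for which the support of $\hat v'$ lies in that of $n$. As the intersection of $\N^7$ with a lattice, $M$ is a normal affine monoid.

\begin{theorem}\label{fano}
In both examples $\Obs(s)\neq0$. No braided or symmetric monoidal abelian groupoid with monoid $M$ and module $\A$ has trace $(s,0)$.
\end{theorem}

The proof rests on the classical fact that the Fano plane does not lift to $\Z/4$, in the following form.

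\begin{lemma}\label{lift}
No abelian group containing $V$ has elements $w_p$, one for each point, such that $2w_p=p$ for all points and $w_p+w_{p'}+w_{p''}\in\bar\ell$ for all lines $\ell=\{p,p',p''\}$.
\end{lemma}
\begin{proof}
Suppose there are such elements. Then $4w_p=0$ and $\bar\ell=\langle2w_p,2w_{p'}\rangle$. So on each line $w_{p''}=\pm w_p\pm w_{p'}$ for some signs, and this property survives changing the sign of any $w_p$.

Name the points $1,2,3,12,13,23,123$ by means of a basis of $V$. The elements $w_1,w_2,w_3$ freely generate a $\Z/4$-module, since their doubles are independent. After changing signs, $w_{123}=w_1+w_2+w_3$. From $w_{12}=\pm w_1\pm w_2$ and $w_{12}=\pm w_{123}\pm w_3$ we get $w_{12}=\pm(w_1+w_2)$. In the same way $w_{13}=\pm(w_1+w_3)$ and $w_{23}=\pm(w_2+w_3)$. But the line $\{12,13,23\}$ forces $w_{23}$ to be $\pm(w_2-w_3)$ or $\pm(2w_1+w_2+w_3)$, a contradiction.
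\end{proof}

\begin{proof}[Proof of Theorem \ref{fano}]
A braiding with $b=0$ is a symmetry. So it suffices to show that $s$ is not the trace of a third level cocycle. Suppose that it is.

\vspace{0.2cm}\noindent{\em Part 1. A common setting.} In case (a), index $\N^7$ by the points. Let $N\subseteq\N^7\times V$ consist of the pairs $(n,v)$ with $v$ in the span $H(n)$ of the support of $n$. Pull back $\A$, $s$ and the cocycle along $(n,v)\mapsto(H(n),v)$. Put $d(n)=(n,0)$, $\nu(n,v)=2n$ and $x_p=(1_p,p)$, where $1_p$ is the $p$th basis vector. In case (b), put $N=M$, $d(n)=2n$, $\nu(n)=n$ and $x_p=\hat p$.

In both cases $N$ is cancellative, and $d:\N^7\to N$ and $\nu:N\to\N^7$ are homomorphisms. The map $d$ is injective, and
$$sd=0,\qquad d\nu(x)=x^2,\qquad\nu d(n)=2n,\qquad s(x_p)=p.$$
Moreover, for each line $\ell$, the product $x=x_px_{p'}x_{p''}$ lies in the image of $d$, and $\A(x^2)=\bar\ell$. In case (b) this holds because a non-zero form either has kernel $\bar\ell$ or takes the value $1$ on exactly two points of $\ell$.

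Let $\G$ be the symmetric crossed product over $N$. The pullback of its cocycle along $d$ has trace $sd=0$. It is a coboundary, by Theorem \ref{seq} and Lemma \ref{van}. Hence $d$ lifts to a symmetric monoidal functor $D$ from the discrete groupoid $\N^7$ to $\G$. Write $\kappa:D(n)\otimes D(n')\to D(n+n')$ for its constraint.

\vspace{0.2cm}\noindent{\em Part 2. An extension of $N$.} Both $X\mapsto X\otimes X$ and $X\mapsto D(\nu x)$, where $x$ is the class of $X$, are symmetric monoidal endofunctors of $\G$. So the isomorphism classes of pairs $(X,\phi)$, with $\phi:X\otimes X\to D(\nu x)$, form a commutative monoid $E$. Its product is
$$(X,\phi)(Y,\phi')=\big(X\otimes Y,\ \kappa\circ(\phi\otimes\phi')\circ\tau\big),$$
where $\tau$ interchanges the two middle factors of $(X\otimes Y)\otimes(X\otimes Y)$.

An automorphism $a$ of $X$ changes $\phi$ by $a\otimes a=2x_*a=0$. Hence the fibre of $E\to N$ over $x$ is a torsor under $\A(x^2)$, and the product is additive with respect to these actions. Choosing base points, we can write it as $(x,v)(y,v')=(xy,v+v'+f(x,y))$, with $f$ a symmetric $V$-valued cocycle. The same formula makes $N\times V$ a cancellative monoid containing $E$. Its group completion $\widehat E$ is an extension of the group completion of $N$ by $V$. We write $\widehat E$ additively.

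Since $D$ is symmetric monoidal and $\nu d(n)=2n$, the rule $\iota(n)=(D(n),\kappa)$ defines a homomorphism $\N^7\to E$ lifting $d$. In the square of $(X,\phi)$, the automorphism $\tau$ is conjugate to $1\otimes\boldsymbol{c}_{X,X}\otimes1$, so it equals $s(x)$. Also, $\phi$ is an isomorphism from the pair $(X\otimes X,\kappa\circ(\phi\otimes\phi))$ to $\iota(\nu x)$. Therefore
\begin{equation}\label{double}
2\,(X,\phi)=\iota(\nu x)+s(x)\quad\text{in }\widehat E.
\end{equation}

\vspace{0.2cm}\noindent{\em Part 3. The contradiction.} Let $B$ be the quotient of $\widehat E$ by the subgroup generated by the image of $\iota$. As $d$ is injective, $V$ embeds in $B$. For each point $p$, choose an element of $E$ over $x_p$, and let $w_p$ be its image in $B$. By \eqref{double}, $2w_p=p$. For a line $\ell$, the product of the three chosen elements lies in the same fibre of $E$ as some $\iota(n)$, and this fibre is a torsor under $\bar\ell$. Hence $w_p+w_{p'}+w_{p''}\in\bar\ell$, against Lemma \ref{lift}.
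\end{proof}

\section{Complete intersections and cyclic monoids}\label{s7}

Call $M$ a \emph{complete intersection} if it has a finite presentation $\langle t_1,\dots,t_n\mid a_j=b_j\rangle$ whose binomials $a_j-b_j$ form a regular sequence in $\Z[t_1,\dots,t_n]$.

\begin{corollary}\label{ci}
Let $M$ be an abelian group, a free commutative monoid, or a complete intersection. Then every braided (symmetric) kernel with monoid $M$ is the kernel of a braided (symmetric) monoidal groupoid, which is unique up to equivalence. For any $\HH M$-module $\A$, the trace gives isomorphisms
$$H^4(M,2;\A)\cong\Quad(M,\A),\qquad H^5(M,3;\A)\cong\Sgn(M,\A).$$
\end{corollary}
\begin{proof}
By Theorems \ref{main} and \ref{seq}, it is enough that $\HG^3$ and $\HG^4$ vanish. For groups and free monoids this is Lemma \ref{van}. In general, Agrawalla, Khlaif and Miller \cite[\S5]{akm} identify $\HG^{n+1}(M,\A)$ with the $n$th Andr\'e-Quillen cohomology group of the $M$-graded ring $\Z[M]$. For a complete intersection, the free simplicial algebra with a 0-cell for each $t_i$ and a 1-cell for each homogeneous element $a_j-b_j$ has the homology of the Koszul complex. It is therefore a resolution of $\Z[M]$. Its normalized complex of derivations lies in degrees $0$ and $1$.
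\end{proof}

For groups, these isomorphisms are the ones underlying the theorems of Sinh and of Joyal and Street. Cyclic monoids are also covered.

\begin{corollary}
Let $C=\langle t\mid t^n=t^k\rangle$, with $0\leq k<n$. A symmetric monoidal abelian groupoid with monoid $C$ is determined up to equivalence by its module $\A$ and the element $a=\boldsymbol{c}_{t,t}$. This element gives an isomorphism
$$H^5(C,3;\A)\cong\big\{a\in\A(t^2)\ \big|\ 2a=0,\ \ n\,(t^{2n-2})_*a=k\,(t^{2k-2})_*a\big\},$$
where the last term is zero if $k=0$.
\end{corollary}
\begin{proof}
The monoid $C$ is a complete intersection, so Corollary \ref{ci} applies. A signature is a derivation with values in the module $x\mapsto\{a\in\A(x^2)\mid2a=0\}$, on which $y$ acts by $(y^2)_*$. It is determined by its value at $t$, subject only to the defining relation of $C$.
\end{proof}

Theorem 7.6 of the February 2016 version of \cite{cc} identifies $H^5(C,3;\A)$ with $H^4(C,2;\A)$. The condition $2a=0$ has to be added there for the third level group. For example, if $C$ is the group of order two and $\A$ is constant with value $\Z/4$, the two groups are $\Z/2$ and $\Z/4$ respectively.

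\end{document}
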